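\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}
  {\endinnercustomcor}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The Range of the Combinatorial Nullstellensatz in DP-coloring of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaul and Mudrock proved that a nonzero coefficient of the graph polynomial guarantees a coloring of every good cover of prime power order. We extend their theorem, together with a lower bound on the number of colorings, to a larger class that we call \emph{splittable covers}. We then show that for $S$-labelings this class is exactly the right one. In particular, in characteristic $p$ the theorem holds for a set $S$ of permutations of a finite set, containing the identity, if and only if $S$ generates a $p$-group. The Alon--Tarsi Theorem holds for list coloring over a group if and only if the group is locally indicable. Finally, we show that Kaul and Mudrock's algebraic condition for $\chi_{DP}(G)\le 3$ does not extend to any larger number of colors over any field. This disproves a conjecture of Dahlberg, Kaul, and Mudrock for every prime power $k\ge 4$.
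\end{abstract}

\section{Introduction}\label{intro}

Graphs in this paper are finite and loopless. They may have parallel edges unless they are called simple. Every graph comes with a fixed orientation, and $e=(u,v)$ means that the edge $e$ has tail $u$ and head $v$. We write $[k]=\{1,\ldots,k\}$, and $S_k$ is the symmetric group on $[k]$. The letter $\F$ denotes a field, $\F^*=\F-\{0\}$, and $\F_k$ is the field of order $k$.

Each vertex $v$ has a variable $x_v$, and $\F[x]$ is the polynomial ring in these variables. When a vertex is named $y$ or $y_i$, we use the same name for its variable. The coefficient of a monomial $\mu$ in a polynomial $f$ is written $[\mu]_f$, and $\mu$ is a \emph{term} of $f$ if $[\mu]_f\ne0$. If $\mu$ is declared to be a monomial in a certain subset of the variables, then $[\mu]_f$ is a polynomial in the remaining variables.

\subsection{Graph Polynomials and List Coloring}

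A \emph{weighting} of a graph $G$ is a function $b:E(G)\to\F^*$. It determines the polynomial
$$f_{G,b}=\prod_{e=(u,v)\in E(G)}(b_ex_u-x_v).$$
When every weight is $1$, this is the \emph{graph polynomial} $f_G$. Reversing an edge and inverting its weight only multiplies $f_{G,b}$ by a nonzero constant.

Let $L$ assign a finite nonempty list of colors to each vertex. A monomial $\prod_v x_v^{t_v}$ \emph{fits} $L$ if $t_v<|L(v)|$ for each $v$. Let $I_L$ be the ideal of $\F[x]$ generated by the powers $x_v^{|L(v)|}$. Then $f$ has a term that fits $L$ if and only if $f\notin I_L$.

The Combinatorial Nullstellensatz~\cite{A99} says that if the lists are subsets of $\F$ and $f$ has a term of degree $\deg f$ that fits $L$, then $f$ is nonzero at some point of $\prod_vL(v)$. Applied to $f_G$ over $\R$, it gives the algebraic form of the Alon--Tarsi Theorem~\cite{AT92}: if $f_G$ has a term that fits $L$, then $G$ has a proper coloring from the lists $L$.

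\subsection{DP-coloring, $S$-labelings, and Good Covers}

DP-coloring is due to Dvo\v{r}\'ak and Postle~\cite{DP18}. A \emph{cover} $\cH=(L,M)$ of $G$ consists of a finite nonempty list $L(v)$ for each vertex $v$ and a matching $M_e\subseteq L(u)\times L(v)$ for each edge $e=(u,v)$. An \emph{$\cH$-coloring} is a choice of colors $\kappa(v)\in L(v)$ such that $(\kappa(u),\kappa(v))\notin M_e$ for every $e=(u,v)$. A \emph{subcover} is obtained by replacing each list with a nonempty subset and restricting the matchings. A cover is \emph{$k$-fold} if all lists have size $k$, and $\chi_{DP}(G)$ is the least $k$ for which every $k$-fold cover of $G$ has a coloring.

Let $S$ be a set of permutations of a set $A$. An \emph{$S$-cover} is given by finite nonempty lists $L(v)\subseteq A$ and a \emph{label} $\sigma_e\in S$ for each edge $e=(u,v)$. Its matching $M_e$ consists of the pairs $(c,\sigma_e(c))$ that lie in $L(u)\times L(v)$. A subcover of an $S$-cover is again an $S$-cover. When $|A|=k$, the $S$-covers in which every list is $A$ are the \emph{$S$-labelings} of Jin, Wong, and Zhu~\cite{JWZ21}. A graph is \emph{$S$-$k$-colorable} if all its $S$-labelings, under all orientations, have colorings.

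Even cycles show that the Alon--Tarsi Theorem fails for general covers, and Culver and Hartke~\cite{CH22} gave examples with more colors. Kaul and Mudrock~\cite{KM20} found a class of covers for which it survives. For a prime power $k$, a \emph{good prime cover of order $k$} is a cover whose lists can be identified with subsets of $\F_k$ so that $c-c'$ is constant over the pairs $(c,c')$ of each matching.

\begin{thm}[\cite{KM20}]\label{thm:KM}
Let $\cH=(L,M)$ be a good prime cover of $G$ of order $k$. If $f_G\in\F_k[x]$ has a term that fits $L$, then $G$ has an $\cH$-coloring.
\end{thm}

The same proof works, with $f_{G,b}$ in place of $f_G$, whenever the lists can be identified with subsets of a field so that each $M_e$ lies on a line of slope $b_e$. We call such covers \emph{affine}. Kaul and Mudrock observed that every $3$-fold cover is affine over $\F_3$. Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c~\cite{BG22} used affine covers over arbitrary fields, and they treated cyclic groups by means of roots of unity. Gossett~\cite{G} proved orientation theorems for covers of a similar kind. Using the Alon--F\"uredi Theorem~\cite{AF93}, it is shown in~\cite{BG22,DKM} that a colorable $k$-fold cover given by affine permutations has at least $k^{n-m/(k-1)}$ colorings, where $n=|V(G)|$ and $m=|E(G)|$. To handle other permutations, Dahlberg, Kaul, and Mudrock~\cite{DKM} use factors of degree $\lfloor k/2\rfloor$ or $k-2$ in place of linear factors.

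\subsection{Outline of the Results}

In an affine cover, one naming of the colors by field elements must distinguish all colors in each list. Our starting point is that the colors may be distinguished gradually, by a sequence of namings that are far from injective.

Let $b$ be a weighting of $G$ over $\F$. A \emph{$b$-coordinate} of a cover $(L,M)$ is a family of functions $\phi_v:L(v)\to\F$ such that for each edge $e=(u,v)$ there is a $\beta_e\in\F$ with
$$b_e\phi_u(c)-\phi_v(c')=\beta_e\quad\text{for all }(c,c')\in M_e.$$
It is \emph{trivial} if every $\phi_v$ is constant. A cover is \emph{$b$-splittable} if each of its subcovers in which some list has at least two colors has a nontrivial $b$-coordinate. An affine cover has a coordinate in which every $\phi_v$ is injective, so it is splittable. Thus the following result, proved in Section~\ref{split}, contains Theorem~\ref{thm:KM} and its affine version.

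\begin{thm}\label{thm:main}
Let $G$ be a graph with $n$ vertices and $m$ edges, let $b$ be a weighting of $G$ over any field, and let $\cH=(L,M)$ be a $b$-splittable cover of $G$. If $f_{G,b}$ has a term that fits $L$, then $G$ has an $\cH$-coloring. If moreover $\cH$ is $k$-fold with $k\ge2$, then there are at least $k^{n-m/(k-1)}$ such colorings.
\end{thm}

In Section~\ref{converse} we show that no further class of $S$-covers containing ordinary list coloring admits such a theorem.

\begin{thm}\label{thm:exact}
Let $S$ be a set of permutations of a nonempty set $A$ with $\id\in S$, and let $w:S\to\F^*$ satisfy $w(\id)=1$. Give each $S$-cover the weighting $b_e=w(\sigma_e)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $S$-cover is $b$-splittable.
\item[(ii)] An $S$-cover $(L,M)$ of a simple graph $G$ has a coloring whenever $f_{G,b}$ has a term that fits $L$.
\end{enumerate}
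When $A$ is finite, these are also equivalent to each of the following.
\begin{enumerate}
\item[(iii)] Statement (ii) holds for the $S$-covers in which every list is $A$.
\item[(iv)] There is an injection $(\psi_1,\ldots,\psi_r):A\to\F^r$ such that, for all $\sigma\in S$ and $i\in[r]$, the function $w(\sigma)\psi_i-\psi_i\circ\sigma$ depends only on the values of $\psi_1,\ldots,\psi_{i-1}$.
\end{enumerate}
\end{thm}

Affine permutations are the case $r=1$ of (iv). In Section~\ref{groups} we work out what Theorem~\ref{thm:exact} says for the ordinary graph polynomial.

\begin{cor}\label{cor:p}
Let $p$ be a prime, let $k$ be any positive integer, and let $\id\in S\subseteq S_k$. The following are equivalent.
\begin{enumerate}
\item[(a)] A simple graph $G$ is $S$-$k$-colorable whenever $f_G\in\F_p[x]$ has a term with all exponents less than $k$.
\item[(b)] $S$ generates a $p$-group.
\end{enumerate}
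\end{cor}

For $k$ a power of $p$, Theorem~\ref{thm:KM} gives (a) for the $k$ translations of $\F_k$. Corollary~\ref{cor:p} replaces them with a Sylow $p$-subgroup of $S_k$, which has $p^{(k-1)/(p-1)}$ elements, and it shows that no permutation can be added to this subgroup. The new covers need not be affine over any field. For example, take a $4$-fold cover of a cycle with one edge labeled by a transposition and the others by the identity. If it were affine, going once around the cycle would give a nonidentity affine map with two fixed points.

If $\Gamma$ is a group, possibly infinite, a \emph{$\Gamma$-cover} is an $S$-cover in which $A=\Gamma$ and $S$ consists of the left multiplications.

\begin{cor}\label{cor:group}
For a group $\Gamma$ and a field $\F$, the following are equivalent.
\begin{enumerate}
\item[(a)] A $\Gamma$-cover $(L,M)$ of a simple graph $G$ has a coloring whenever $f_G\in\F[x]$ has a term that fits $L$.
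\item[(b)] Every nontrivial finitely generated subgroup of $\Gamma$ has a nonzero homomorphism to $(\F,+)$.
\end{enumerate}
\end{cor}

For $\F=\R$, condition (b) says that every nontrivial finitely generated subgroup maps onto $\Z$. So the Alon--Tarsi Theorem holds for $\Gamma$-covers exactly when $\Gamma$ is \emph{locally indicable}.

In Section~\ref{four} we turn to arbitrary covers. Call $G$ \emph{$(\F,k)$-robust} if, for every weighting $b$ over $\F$, the polynomial $f_{G,b}$ has a term with all exponents less than $k$. Kaul and Mudrock~\cite{KM20} proved that $(\F_3,3)$-robust graphs satisfy $\chi_{DP}(G)\le3$, and they proposed extending this to more colors. We show that the direct extension fails, even if robustness is assumed over all fields at once.

\begin{thm}\label{thm:robust}
For each $k\ge4$ there is a simple graph $G$ with $\chi_{DP}(G)>k$ that is $(\F,k)$-robust for every field $\F$. There is also a simple graph $G$ with $\chi_{DP}(G)>3$ that is $(\F,3)$-robust for every field $\F$ of characteristic other than $3$.
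\end{thm}

Dahlberg, Kaul, and Mudrock~\cite{DKM} conjectured that, for a prime power $k$, the least number of colorings of a $k$-fold cover of a graph is always attained by a labeling with affine permutations of $\F_k$. This holds for $k=2,3$. Theorem~\ref{thm:robust} shows that it is false for every other prime power.

\section{Extending the Combinatorial Nullstellensatz}\label{null}

\subsection{Splittable Covers}\label{split}

A coordinate turns each list into a multiset of field elements. One step of our argument is a dimension-counting form of the Nullstellensatz for multisets of K\'os and R\'onyai~\cite{KR12}, and it uses the same Chinese Remainder decomposition as their proof. The point is that what remains after this step is again the polynomial of a graph, so the step can be repeated with a new coordinate. Induction through quotients of a group is familiar from K\'arolyi's work on the Cauchy--Davenport Theorem~\cite{K05}.

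For $f\in\F[x]$, let $\rho(f,L)$ be the dimension over $\F$ of the ideal generated by $f$ in $\F[x]/I_L$. It is positive if and only if $f$ has a term that fits $L$.

\begin{lem}\label{lem:rank}
Let $f$ be homogeneous of degree $m$, and let $\hat f$ be obtained from $f$ by adding terms of smaller degree. For each $v$, let $g_v\in\F[x_v]$ be monic of degree $|L(v)|$, and let $R$ be the quotient of $\F[x]$ by the ideal generated by the $g_v$. Then $\dim \hat fR\ge\rho(f,L)$.
\end{lem}

\begin{proof}
The monomials that fit $L$ form a basis of both $R$ and $\F[x]/I_L$. In $R$, a monomial that does not fit $L$ is a linear combination of fitting monomials of strictly smaller degree.

Let $\rho=\rho(f,L)$, and choose monomials $\mu_1,\ldots,\mu_\rho$ such that the products $\mu_if$ are linearly independent modulo $I_L$. Let $q$ be a nonzero linear combination of the $\mu_i$, and let $q_0$ be its homogeneous part of highest degree $d$. Write $q\hat f\in R$ in the basis of fitting monomials. Its part of degree $d+m$ is the reduction of $q_0f$ modulo $I_L$, which is nonzero. Hence the products $\mu_i\hat f$ are linearly independent in $R$.
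\end{proof}

\begin{pro}\label{pro:count}
If $\cH=(L,M)$ is a $b$-splittable cover of $G$, then the number of $\cH$-colorings is at least $\rho(f_{G,b},L)$.
\end{pro}

\begin{proof}
We use induction on $\sum_v|L(v)|$. If every list has one color, then $\rho(f_{G,b},L)$ is $1$ when $G$ has no edges and $0$ otherwise, so the claim holds.

Otherwise $\cH$ has a nontrivial $b$-coordinate $\phi$, with constants $\beta_e$. Apply Lemma~\ref{lem:rank} to $f=f_{G,b}$ and
$$\hat f=\prod_{e=(u,v)}(b_ex_u-x_v-\beta_e),\qquad g_v=\prod_{c\in L(v)}(x_v-\phi_v(c)).$$
For each $s\in\prod_v\phi_v(L(v))$, let $\cH_s$ be the subcover with lists $L_s(v)=\phi_v^{-1}(s_v)$. Let $G_s$ be the spanning subgraph of $G$ formed by the edges $e=(u,v)$ with $b_es_u-s_v=\beta_e$. The matchings of $\cH_s$ on all other edges are empty, so we may regard $\cH_s$ as a $b$-splittable cover of $G_s$. Since $\phi$ is nontrivial, the induction hypothesis applies to each $\cH_s$.

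By the Chinese Remainder Theorem, the map $h(x)\mapsto(h(x+s))_s$ is an isomorphism
$$R\;\longrightarrow\;\prod_s\F[x]/I_{L_s}.$$
In the component indexed by $s$, the factor of $\hat f$ belonging to $e=(u,v)$ becomes
$$(b_ex_u-x_v)+(b_es_u-s_v-\beta_e).$$
If $e\notin E(G_s)$, this is a nonzero constant plus a nilpotent element, so it is a unit. Thus $\hat f$ becomes a unit times $f_{G_s,b}$, and
$$\rho(f_{G,b},L)\le\dim\hat fR=\sum_s\rho(f_{G_s,b},L_s).$$
By induction, the summand for $s$ is at most the number of $\cH_s$-colorings. The sets of $\cH_s$-colorings partition the set of $\cH$-colorings, which completes the proof.
\end{proof}

\begin{customthm}{\ref{thm:main}}
Let $G$ be a graph with $n$ vertices and $m$ edges, let $b$ be a weighting of $G$ over any field, and let $\cH=(L,M)$ be a $b$-splittable cover of $G$. If $f_{G,b}$ has a term that fits $L$, then $G$ has an $\cH$-coloring. If moreover $\cH$ is $k$-fold with $k\ge2$, then there are at least $k^{n-m/(k-1)}$ such colorings.
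\end{customthm}

\begin{proof}
The first statement is immediate from Proposition~\ref{pro:count}. For the second we use the standard leading monomial argument. Let $\mu=\prod_vx_v^{t_v}$ be the lexicographically largest term of $f_{G,b}$ that fits $L$. If $\nu$ is a monomial such that $\nu\mu$ fits $L$, then $\nu\mu$ is the largest term of $\nu f_{G,b}$ that fits $L$. These products $\nu f_{G,b}$ are therefore linearly independent modulo $I_L$, and so $\rho(f_{G,b},L)\ge\prod_v(k-t_v)$.

For $0\le t\le k-1$ we have $k-t\ge k^{1-t/(k-1)}$, since the right side is convex in $t$ and equality holds at both ends. As $\sum_vt_v=m$, the bound follows.
\end{proof}

\subsection{The Converse}\label{converse}

We first record a version of the usual device for making all lists equal. Let $|A|=k$, and let $(L,M)$ be a cover of a simple graph $G$ with all lists contained in $A$. Start with a complete graph $K$ on vertices $y_1,\ldots,y_k$. For each bijection $\kappa:V(K)\to A$, add a disjoint copy $G_\kappa$ of $G$, and join its copy of $v$ to those $y_i$ for which $\kappa(y_i)\notin L(v)$. Call the resulting simple graph $\widetilde G$.

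Give every vertex of $\widetilde G$ the list $A$. Put on each copy of an edge $e$ any matching that contains $M_e$, and put the identity matching on all other edges. Call this cover $\widetilde\cH$. If $(L,M)$ is an $S$-cover and $\id\in S$, we keep the labels, so that $\widetilde\cH$ is an $S$-cover too.

\begin{lem}\label{lem:pad}
If $(L,M)$ has no coloring, then $\widetilde\cH$ has no coloring. If $b$ is a weighting of $\widetilde G$ such that each $f_{G_\kappa,b}$ has a term that fits $L$, then $f_{\widetilde G,b}$ has a term with all exponents less than $k$.
\end{lem}

\begin{proof}
An $\widetilde\cH$-coloring restricts to a bijection $\kappa$ on $K$, and then to a coloring of $(L,M)$ on $G_\kappa$. This proves the first statement.

Consider $\mu=\prod_iy_i^{i-1}$ as a monomial in the variables of $K$. It arises in exactly one way from the factors of $f_{K,b}$, and these factors account for its whole degree. So the coefficient of $\mu$ in $f_{\widetilde G,b}$ is a nonzero constant times
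$$\prod_\kappa\Bigl(f_{G_\kappa,b}\prod_{v\in V(G_\kappa)}x_v^{k-|L(v)|}\Bigr).$$
The factors for different $\kappa$ involve disjoint sets of variables, and each has a term with all exponents less than $k$.
\end{proof}

The main step of the converse is the next proposition. The absence of a nontrivial coordinate can be verified by Gaussian elimination, and we imitate each elimination step by gluing two graphs together.

\begin{pro}\label{pro:gadget}
Let $S$ and $w$ be as in Theorem~\ref{thm:exact}. Suppose some $S$-cover has a list with at least two colors and has only trivial $b$-coordinates. Then there is an $S$-cover of a simple graph $W$ that has no coloring, although $f_{W,b}$ has a term that fits its lists.
\end{pro}

\begin{proof}
Let $(L,M)$ be the given cover. Let $\Pi$ be the nonempty finite set of triples $(v,c,c')$ in which $c$ and $c'$ are distinct colors of $L(v)$. Introduce a variable $z_\pi$ for each $\pi\in\Pi$, and consider the linear forms
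\begin{gather}
z_{(v,c_1,c_2)}+\cdots+z_{(v,c_{r-1},c_r)}+z_{(v,c_r,c_1)},\label{eq:cycle}\\
b_ez_{(u,c,c')}-z_{(v,\sigma_e(c),\sigma_e(c'))}.\label{eq:edge}
\end{gather}
In (\ref{eq:cycle}), $r\in\{2,3\}$ and $c_1,\ldots,c_r$ are distinct colors of $L(v)$. In (\ref{eq:edge}), $e=(u,v)$ is an edge and both triples belong to $\Pi$.

Suppose $z\in\F^\Pi$ is a common zero of these forms. Fix $c_v\in L(v)$, put $\phi_v(c_v)=0$, and put $\phi_v(c)=z_{(v,c_v,c)}$ for $c\ne c_v$. The vanishing of (\ref{eq:cycle}) gives $z_{(v,c,c')}=\phi_v(c')-\phi_v(c)$ for every triple. The vanishing of (\ref{eq:edge}) then says that $\phi$ is a $b$-coordinate. So $\phi$ is trivial and $z=0$. Hence (\ref{eq:cycle}) and (\ref{eq:edge}) span the space of all linear forms in the $z_\pi$.

Let $\emptyset\ne Q\subseteq\Pi$. A \emph{gadget on $Q$} is an $S$-cover of a simple graph $W$ that has distinct, pairwise nonadjacent vertices, called \emph{terminals}, indexed by $Q$. The terminal $\pi=(v,c,c')$ has variable $z_\pi$ and list $\{c,c'\}$. We call $c$ its \emph{first} color and $c'$ its \emph{second} color. We require that no coloring gives all terminals their first colors, and that no coloring gives all terminals their second colors. The gadget \emph{realizes} a linear form $\lambda$ if $\lambda=[\mu]_{f_{W,b}}$ for some monomial $\mu$ in the nonterminal variables that fits their lists. Call $Q$ \emph{full} if the forms realized by gadgets on $Q$ span all linear forms in $\{z_\pi:\pi\in Q\}$.

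\medskip\noindent\emph{Claim 1. The set $\Pi$ is full.}

It suffices to realize (\ref{eq:cycle}) and (\ref{eq:edge}) up to sign. Terminals that do not occur in the form are left isolated.

For (\ref{eq:cycle}), add a vertex $y$ with list $\{c_1,\ldots,c_r\}$, and add an edge labeled $\id$ from $y$ to each of the $r$ terminals in the form. The first colors of these terminals exhaust the list of $y$, and so do their second colors. Thus we have a gadget. The coefficient of $y^{r-1}$ in $\prod(y-z_\pi)$ is the negative of (\ref{eq:cycle}).

For (\ref{eq:edge}), let $\pi$ and $\pi'$ be the two triples, in the order written. Add a directed path $\pi,y_1,y_2,\pi'$ with labels $\sigma_e,\id,\id$. Give $y_1$ and $y_2$ the list of $\pi'$, ordered in the same way. In any coloring, first and second colors alternate along the path, so we have a gadget. The coefficient of $y_1y_2$ in $(b_ez_\pi-y_1)(y_1-y_2)(y_2-z_{\pi'})$ is $b_ez_\pi-z_{\pi'}$.

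\medskip\noindent\emph{Claim 2. If $Q$ is full, $|Q|\ge2$, and $\pi\in Q$, then $Q-\{\pi\}$ is full.}

For $i=1,2$, let $W_i$ be a gadget on $Q$ that realizes $\lambda_i=\alpha_iz_\pi+\lambda_i'$ by means of a monomial $\mu_i$, where $\lambda_i'$ does not involve $z_\pi$. Take disjoint copies of $W_1$ and $W_2$, and identify their corresponding terminals in $Q-\{\pi\}$. Rename the terminal $\pi$ of $W_i$ as a nonterminal $y_i$, and add an edge $(y_1,y_2)$ labeled $\id$. The new graph is simple because terminals are nonadjacent.

In any coloring, one of $y_1,y_2$ gets the first color of $\pi$ and the other gets the second. If the terminals in $Q-\{\pi\}$ all had their first colors, or all had their second colors, then the coloring would violate the defining property of $W_1$ or of $W_2$. So we have a gadget on $Q-\{\pi\}$. The coefficient of $\mu_1\mu_2y_1y_2$ in its polynomial equals the coefficient of $y_1y_2$ in
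$$(\alpha_1y_1+\lambda_1')(\alpha_2y_2+\lambda_2')(y_1-y_2),$$
which is $\alpha_2\lambda_1'-\alpha_1\lambda_2'$.

Since $Q$ is full, we can fix $W_2$ with $\alpha_2\ne0$. Then $\lambda_1\mapsto\alpha_2\lambda_1'-\alpha_1\lambda_2'$ is a linear map from the forms on $Q$ onto the forms on $Q-\{\pi\}$, and it sends realized forms to realized forms. This proves Claim 2.

\medskip
By the two claims, some one-element set $\{\pi\}$ is full. A gadget on $\{\pi\}$ has no coloring at all. If it realizes a nonzero form by means of $\mu$, then $\mu z_\pi$ is a term of its polynomial that fits its lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Theorem~\ref{thm:main} shows that (i) implies (ii). Since subcovers of $S$-covers are $S$-covers, Proposition~\ref{pro:gadget} shows that (ii) implies (i). From now on let $A$ be finite. Clearly (ii) implies (iii), and Lemma~\ref{lem:pad} turns a counterexample to (ii) into a counterexample to (iii).

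Assume (iv), and consider an $S$-cover in which some list has at least two colors. Let $i$ be least such that $\psi_i$ is nonconstant on some list. For each edge $e=(u,v)$, the functions $\psi_1,\ldots,\psi_{i-1}$ are constant on $L(u)$. Hence $b_e\psi_i(c)-\psi_i(\sigma_e(c))$ is the same for all $c\in L(u)$. So the restrictions of $\psi_i$ to the lists form a nontrivial $b$-coordinate, and (i) holds.

Finally, assume (i). Suppose $\psi_1,\ldots,\psi_{i-1}$ satisfy the dependence condition of (iv) but do not yet define an injection. Here $i=1$ is allowed. Partition $A$ into classes according to the values of these functions. By the dependence condition, each $\sigma\in S$ maps each class $B$ into a single class $B^\sigma$.

Form an $S$-cover with two vertices $u_B,v_B$ for each class $B$, both with list $B$, and an edge $(u_B,v_{B^\sigma})$ labeled $\sigma$ for each $B$ and each $\sigma\in S$. By (i), it has a nontrivial $b$-coordinate $\phi$. The edges labeled $\id$ show that $\phi_{u_B}-\phi_{v_B}$ is constant for each $B$. Define $\psi_i$ to equal $\phi_{u_B}$ on $B$. Then $w(\sigma)\psi_i-\psi_i\circ\sigma$ is constant on each class, and $\psi_i$ is nonconstant on some class. The partition is thus strictly refined, and after finitely many steps we obtain (iv).
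\end{proof}

\subsection{Covers Labeled by a Group}\label{groups}

In this subsection every weight is $1$.

\begin{proof}[Proof of Corollary~\ref{cor:p}]
Statement (a) is statement (iii) of Theorem~\ref{thm:exact} for $A=[k]$, $\F=\F_p$, and $w=1$. So we must show that (iv) holds if and only if the group $\Gamma$ generated by $S$ is a $p$-group.

Suppose $\Gamma$ is a $p$-group. It acts by composition on the vector space of functions $[k]\to\F_p$. By counting orbits, a $p$-group acting linearly on a nonzero finite vector space over $\F_p$ fixes a nonzero vector. Applying this to successive quotients gives a basis $\psi_1,\ldots,\psi_k$ such that $\psi_i-\psi_i\circ\sigma$ lies in the span of $\psi_1,\ldots,\psi_{i-1}$ for every $\sigma\in\Gamma$. A basis separates the points of $[k]$, so (iv) holds.

Conversely, assume (iv). The identity
$$\psi_i-\psi_i\circ\sigma\tau=(\psi_i-\psi_i\circ\tau)+(\psi_i-\psi_i\circ\sigma)\circ\tau$$
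shows that the permutations satisfying the dependence condition are closed under products. So every $\gamma\in\Gamma$ satisfies it. If $\psi_j\circ\gamma=\psi_j$ for all $j<i$, then $\psi_i\circ\gamma=\psi_i+h$ with $h\circ\gamma=h$, and hence $\psi_i\circ\gamma^p=\psi_i$. By induction, for every $\gamma\in\Gamma$ the permutation $\gamma^{p^i}$ preserves $\psi_1,\ldots,\psi_i$. Thus $\gamma^{p^r}=\id$, and $\Gamma$ is a $p$-group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
By Theorem~\ref{thm:exact}, we must show that (b) holds if and only if every $\Gamma$-cover is splittable.

Assume (b), and consider a $\Gamma$-cover in which some list has at least two colors. Choose $a_v\in L(v)$ for each $v$. The elements $a_v^{-1}c$, over all $v$ and all $c\in L(v)$, generate a nontrivial finitely generated subgroup. Let $\theta$ be a nonzero homomorphism from this subgroup to $(\F,+)$, and put $\phi_v(c)=\theta(a_v^{-1}c)$. If $(c,gc)$ and $(c',gc')$ lie in the matching of an edge $(u,v)$, then
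$$\phi_v(gc')-\phi_v(gc)=\theta(c^{-1}c')=\phi_u(c')-\phi_u(c).$$
So $\phi$ is a coordinate. It is nontrivial because $\phi_v(a_v)=0$ and $\theta$ is nonzero on some generator.

Now suppose that nonidentity elements $g_1,\ldots,g_r$, with $r\ge1$, generate a subgroup with no nonzero homomorphism to $(\F,+)$. An assignment $g_i\mapsto z_i\in\F$ extends to a homomorphism exactly when $\sum_in_iz_i=0$ for each word in the $g_i^{\pm1}$ whose value is $1$. Here $n_i$ is the exponent sum of $g_i$ in the word. By linear algebra, finitely many such words already force $z=0$. Let $B$ be the set of values of all prefixes of these words, including $1$.

Form a $\Gamma$-cover with a vertex $v$ whose list is $B$ and vertices $u_i$ whose lists are $\{1,g_i\}$. Add an edge $(u_i,v)$ labeled $h$ whenever $h,hg_i\in B$. Let $\phi$ be a coordinate, and put $z_i=\phi_{u_i}(g_i)-\phi_{u_i}(1)$. Then $\phi_v(hg_i)-\phi_v(h)=z_i$ whenever $h,hg_i\in B$. Summing along the chosen words gives $z=0$. Following their prefixes then shows that $\phi_v$ is constant. So this cover is not splittable.
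\end{proof}

The results of~\cite{KM20} on good covers of cones and of uniquely list colorable graphs are proved by finding a nonzero coefficient. By Theorem~\ref{thm:main}, they hold for all splittable covers over the same field. For instance, the result on cones of uniquely $3$-colorable graphs holds with labels from a dihedral subgroup of order $8$ in $S_4$.

Here is an additive illustration. For equal sets $A_i$, it was proved by Alon~\cite{A00} for $\Z_p$ and by Feng, Sun, and Xiang~\cite{FSX} for abelian $p$-groups. Hao and Ning~\cite{HN26} recently treated all finite abelian groups, with $p$ the least prime divisor of the order. We use Alon's polynomial, but the group need not be abelian.

\begin{pro}
Let $\Gamma$ be a finite $p$-group, let $k<p$, let $g_1,\ldots,g_k\in\Gamma$, and let $A_1,\ldots,A_k$ be $k$-element subsets of $\Gamma$. Then there are distinct elements $a_i\in A_i$ such that the products $g_ia_i$ are also distinct.
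\end{pro}

\begin{proof}
For $1\le i<j\le k$, take two edges $(i,j)$, labeled $1$ and $g_j^{-1}g_i$, and give vertex $i$ the list $A_i$. The required elements are a coloring of this $\Gamma$-cover. The cover is splittable over $\F_p$, since every nontrivial finite $p$-group maps onto $\Z_p$. The graph polynomial is the square of the Vandermonde determinant, in which $\prod_ix_i^{k-1}$ has coefficient $\pm k!\ne0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Arbitrary Covers of Order at Least 4}\label{four}

Theorem~\ref{thm:exact} concerns weights that are determined by the labels. One might still hope that every cover without a coloring is detected by \emph{some} weighting over \emph{some} field. In this section we rule that out.

Fix $k\ge3$. If $k\ge4$, call every field \emph{admissible}. If $k=3$, call a field \emph{admissible} when its characteristic is not $3$.

\subsection{Combining Several Obstructions}

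A \emph{system} consists of a simple graph $G$, a cover $\cH=(L,M)$ with lists contained in $[k]$, and a nonempty finite family $\cX$. Each $X\in\cX$ is a set of pairs $(v,c)$ with $c\in L(v)$, and we write $x^X=\prod_{(v,c)\in X}x_v$. We require the following.
\begin{enumerate}
\item[(A)] For each $X\in\cX$, every $\cH$-coloring $\kappa$ uses a pair of $X$. That is, $\kappa(v)=c$ for some $(v,c)\in X$.
\item[(B)] For every weighting $b$ of $G$ over an admissible field, there is an $X\in\cX$ with $x^Xf_{G,b}\notin I_L$.
\end{enumerate}
Condition (A) says that deleting the colors in any one $X$ leaves no coloring. Condition (B) says that, for some $X$ depending on $b$, the polynomial $f_{G,b}$ has a term that fits the lists left after this deletion. We first construct a system, and then reduce $\cX$ to a single set.

\begin{lem}\label{lem:base}
There is a system in which each $X\in\cX$ contains pairs at two different vertices.
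\end{lem}

\begin{proof}
Let $G=K_{2,k!}$, with parts $\{u,v\}$ and $\{y_\sigma:\sigma\in S_k\}$. Give every vertex the list $[k]$. Label the edge $(u,y_\sigma)$ by $\id$ and the edge $(y_\sigma,v)$ by $\sigma$.

Call a nonempty set $J\subseteq S_k$ \emph{blocking} if there are $C,D\subseteq[k]$ with $|C|=2$ and $|D|=|J|$ such that $\{\sigma(c):\sigma\in J\}=D$ for both $c\in C$. For each blocking $J$, fix such $C$ and $D$. Let $X_J$ be the set of pairs whose deletion reduces the lists of $u$ and of the $y_\sigma$ with $\sigma\in J$ to $C$, and reduces the list of $v$ to $D$. Let $\cX$ be the family of all $X_J$. Since $k\ge3$, each $X_J$ has pairs at $u$ and at some $y_\sigma$.

A coloring that avoids $X_J$ gives the same color $c\in C$ to all $y_\sigma$ with $\sigma\in J$. Then no color of $D$ is available for $v$. So (A) holds.

Let $b$ be a weighting. The two edges at $y_\sigma$ contribute a factor
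$$(\alpha_\sigma x_u-y_\sigma)(\beta_\sigma y_\sigma-x_v)$$
to $f_{G,b}$, with $\alpha_\sigma,\beta_\sigma\ne0$. Here $y_\sigma^2$ has coefficient $-\beta_\sigma$, and $y_\sigma$ has coefficient $a_\sigma x_u+x_v$, where $a_\sigma=\alpha_\sigma\beta_\sigma\ne0$. The monomial
$$x_ux_v^{|J|-1}\prod_{\sigma\in J}y_\sigma\prod_{\sigma\notin J}y_\sigma^2$$
fits the lists left after deleting $X_J$, and its coefficient in $f_{G,b}$ is a nonzero multiple of $\sum_{\sigma\in J}a_\sigma$. So if (B) fails for $b$, then this sum is $0$ for every blocking $J$.

A pair $\{\sigma,\tau\}$ is blocking whenever $\sigma^{-1}\tau$ has a cycle of length two: take $C$ to be the two points of that cycle. Applying this when $\sigma^{-1}\tau$ is a transposition gives $a_\sigma=\mathrm{sgn}(\sigma)a_{\id}$ for all $\sigma$. The set $\{\id,(123),(132)\}$ is blocking, with $C=\{1,2\}$ and $D=\{1,2,3\}$, so $3a_{\id}=0$. If $k\ge4$, then $\{\id,(12)(34)\}$ is also blocking, so $2a_{\id}=0$. Over an admissible field these equations force $a_{\id}=0$, which is a contradiction.
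\end{proof}

\begin{lem}\label{lem:merge}
There is a system in which $\cX$ consists of a single set containing a single pair.
\end{lem}

\begin{proof}
We describe two operations on systems. Each adds a triangle on new vertices $y_0,y_1,y_2$, with the matching $\{(1,1),(2,2)\}$ on each of its edges. Each also adds two edges from old vertices to the triangle. The list of $y_0$ is $\{1,2,3\}$, and the other two lists are subsets of $\{1,2,3\}$. Every coloring must use the color $3$ somewhere on the triangle.

Let $L'$ be the enlarged list assignment, and fix a weighting $b$ of the enlarged graph over an admissible field. Let $T$ be the product of the three factors of the triangle, and let $h$ be the product of all five new factors. The cubic form $T$ has every $y_i^2y_j$ with $i\ne j$ as a term. Below, $\mu$ denotes a monomial in $y_0,y_1,y_2$, and $g$ denotes a polynomial in the old variables. Comparing coefficients gives the following rule.
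\begin{itemize}
\item[($*$)] Suppose $g\cdot[\mu]_h\notin I_L$. If $\mu$ fits $L'$, then $gh\notin I_{L'}$. If $y_0\mu$ fits $L'$, then $y_0gh\notin I_{L'}$.
\end{itemize}

\noindent\emph{Operation 1: shrinking a set.} Suppose $X\in\cX$ contains $(v_1,c_1)$ and $(v_2,c_2)$ with $v_1\ne v_2$. Let $L'(y_1)=\{1,2\}$ and $L'(y_2)=\{1,2,3\}$. For $i=1,2$, add an edge $(v_i,y_2)$ with matching $\{(c_i,3)\}$. In $X$, replace the two pairs by $(y_0,3)$. Leave the other members of $\cX$ unchanged.

A coloring that does not give $y_0$ the color $3$ must give it to $y_2$. It then avoids $(v_1,c_1)$ and $(v_2,c_2)$, so it uses another pair of $X$. Thus (A) is preserved.

We have $h=T\cdot(\alpha_1x_{v_1}-y_2)(\alpha_2x_{v_2}-y_2)$ with $\alpha_1,\alpha_2\ne0$. The coefficient of $y_0^2y_1y_2^2$ in $h$ is the nonzero constant $[y_0^2y_1]_T$. By ($*$), an unchanged set that satisfied the condition in (B) for $b$ still satisfies it. The coefficient of $y_0y_2^2$ in $h$ is $\alpha_1\alpha_2[y_0y_2^2]_T\,x_{v_1}x_{v_2}$. Apply ($*$) with $g=x^Xf_{G,b}/(x_{v_1}x_{v_2})$. It shows that if $X$ satisfied the condition in (B), then so does its replacement. Thus (B) is preserved.

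\medskip\noindent\emph{Operation 2: merging two sets.} Suppose $\{(v_1,c_1)\}$ and $\{(v_2,c_2)\}$ are two members of $\cX$. Let $L'(y_1)=L'(y_2)=\{1,2,3\}$. For $i=1,2$, add an edge $(v_i,y_i)$ with matching $\{(c_i,3)\}$. Replace the two sets by the single set $\{(y_0,3)\}$.

Every coloring gives $v_i$ the color $c_i$ for $i=1,2$. So neither $y_1$ nor $y_2$ gets the color $3$, and $y_0$ must get it. Thus (A) is preserved.

Now $h=T\cdot(\alpha_1x_{v_1}-y_1)(\alpha_2x_{v_2}-y_2)$. The coefficient of $y_0^2y_1^2y_2$ in $h$ is the nonzero constant $[y_0^2y_1]_T$, so ($*$) again handles the unchanged sets. It remains to treat the case $x_{v_i}f_{G,b}\notin I_L$, and by symmetry we may take $i=1$. Let $\delta=[y_0y_1y_2]_T$. Then
$$[y_0y_1^2y_2^2]_h=\delta,\qquad [y_0y_1^2y_2]_h=-\alpha_1[y_0y_1^2]_T\,x_{v_1}-\alpha_2\delta\,x_{v_2}.$$
Apply ($*$) with $g=f_{G,b}$, using the first monomial if $\delta\ne0$ and the second if $\delta=0$. In both cases we obtain $y_0f_{G,b}h\notin I_{L'}$. Thus (B) is preserved.

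\medskip
Both operations keep the graph simple. Start from the system of Lemma~\ref{lem:base}. Operation 1 can be applied to each $X$. It can then be repeated until $X$ has one element, because the newest pair of $X$ is the only pair of $X$ at its vertex. Repeating Operation 2 then leaves a single set.
\end{proof}

\begin{customthm}{\ref{thm:robust}}
For each $k\ge4$ there is a simple graph $G$ with $\chi_{DP}(G)>k$ that is $(\F,k)$-robust for every field $\F$. There is also a simple graph $G$ with $\chi_{DP}(G)>3$ that is $(\F,3)$-robust for every field $\F$ of characteristic other than $3$.
\end{customthm}

\begin{proof}
Take the system constructed in Lemma~\ref{lem:merge}, with graph $G$ and $\cX=\{\{(y,3)\}\}$. Delete the color $3$ from the list $\{1,2,3\}$ of $y$. By (A), the resulting cover has no coloring. By (B), for every weighting $b$ over an admissible field, $f_{G,b}$ has a term that fits the remaining lists. By Lemma~\ref{lem:pad} with $A=[k]$, the simple graph $\widetilde G$ satisfies $\chi_{DP}(\widetilde G)>k$ and is $(\F,k)$-robust for every admissible $\F$.
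\end{proof}

\subsection{Some Consequences}

We can now say exactly when the test of Kaul and Mudrock is valid.

\begin{cor}
All $(\F,k)$-robust simple graphs satisfy $\chi_{DP}(G)\le k$ if and only if either $k\le2$, or $k=3$ and $\F$ has characteristic $3$.
\end{cor}

\begin{proof}
An $(\F,1)$-robust graph has no edges. For a cyclically oriented cycle $C$ of length $\ell$, the only possible squarefree term of $f_{C,b}$ is $\prod_{v\in V(C)}x_v$. Its coefficient is $\prod_eb_e+(-1)^\ell$, which is $0$ for a suitable weighting. So an $(\F,2)$-robust graph is a forest, and it satisfies $\chi_{DP}(G)\le2$. If $\F$ has characteristic $3$, then $\F_3\subseteq\F$, and the case $k=3$ is the result of~\cite{KM20} quoted in the introduction. Theorem~\ref{thm:robust} gives a counterexample in every other case.
\end{proof}

For a prime power $k$, let $\mathcal L_k$ be the set of permutations $c\mapsto\alpha c+\beta$ of $\F_k$. Let $P_{\mathcal L_k}(G,k)$ be the least number of colorings of an $\mathcal L_k$-labeling of $G$, and let $P_{DP}(G,k)$ be the least number of colorings of a $k$-fold cover of $G$. The conjecture of~\cite{DKM} states that these two numbers are always equal.

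\begin{cor}
For every prime power $k\ge4$ there is a simple graph $G$ with $P_{DP}(G,k)=0<P_{\mathcal L_k}(G,k)$.
\end{cor}

\begin{proof}
Take $G$ from Theorem~\ref{thm:robust}. Every $\mathcal L_k$-labeling of $G$ is affine for some weighting over $\F_k$. Since $G$ is $(\F_k,k)$-robust, the labeling has a coloring by Theorem~\ref{thm:main}.
\end{proof}

The examples in Theorem~\ref{thm:robust}, like those in~\cite{CH22}, show only that one extra color may be needed. We do not know whether a simple graph $G$ can satisfy $\chi_{DP}(G)\ge k+2$ when $f_G$ has a term with all exponents less than $k$.

\end{document}
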